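\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\fM{\mathfrak{M}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\let\tilde\widetilde
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Surfaces with $p_g=q=1$ and $K^2=4$]{The Albanese genus of surfaces of general type with $p_g=q=1$ and $K^2=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

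\begin{abstract}
We show that the largest Albanese genus of a minimal surface with $p_g=q=1$ and $K^2=4$ is $5$, and we determine all the surfaces which attain it.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this article are defined over $\CC$.

Let $S$ be a minimal surface of general type with $p_g=q=1$. Then $2\leq K_S^2\leq 9$, and the Albanese morphism $f: S\rightarrow E$ is a fibration over an elliptic curve. The genus $g$ of a general fiber is a deformation invariant, called the Albanese genus. The first step towards a classification of these surfaces is to find the pairs $(K_S^2, g)$ which occur.

When $K_S^2=2$ we have $g=2$, and the surfaces were described by Catanese and Horikawa (see \cite{Ca, Ho}). When $K_S^2=3$ we have $g=2$ or $3$, and the surfaces were described by Catanese, Ciliberto and Pignatelli (see \cite{CC1, CC2, CP}).

For $K_S^2=4$ the possible values of $g$ were not known. Pignatelli found several components of the moduli space with $g=2$ in \cite{Pi}. Ishida proved in \cite{Is} that $g\leq 4$ if $f$ is hyperelliptic, and gave examples with $g=3$ and $4$. Ling found components with $g=3$ and $4$ in \cite{Li1, Li2}, and observed that $g\leq 6$ if $f_*\omega_S$ is indecomposable. Ling and L\"u then proved in \cite{LL1} that $g\leq 6$ in all cases. No example with $g=5$ or $6$ was known, and they asked for the sharp bound (see \cite[Question 1.6]{LL1}). They also report that Jiang and Lin have obtained bounds on $g$ for $K_S^2=4$ and $5$, in a preprint which we have not seen.

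Our first result answers the question of Ling and L\"u.

\begin{theo}\label{bound}
The Albanese genus of a minimal surface of general type with $p_g=q=1$ and $K^2=4$ is at most $5$. Every elliptic curve is the Albanese variety of such a surface with Albanese genus $5$.
\end{theo}

Hence for $K_S^2=4$ the Albanese genus takes exactly the values $2,3,4,5$. We also classify the surfaces in the extremal case.

\begin{theo}\label{class}
The canonical models of the minimal surfaces of general type with $p_g=q=1$, $K^2=4$ and $g=5$ are exactly the following surfaces $X$, subject to the condition that $X$ has at most rational double points.
\begin{itemize}
\item[(I)] $X\subset \PP_E(V)$ is the zero scheme of a section of $N^{\vee}\otimes\cO(2)$, where $V$ and $N$ are stable bundles of ranks $5$ and $3$ on an elliptic curve $E$, with the same determinant of degree $1$.
\item[(II)] $X$ is a member of the pencil $|\cO_Y(1)\otimes\omega_Y^{-1}|$ on $Y=\PP_{E^{(2)}}(p_*M)$, where $p: E\times E\rightarrow E^{(2)}$ is the quotient map to the symmetric square, and $M$ is algebraically equivalent to the sum of $\{0\}\times E$ and the diagonal.
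\end{itemize}
The general Albanese fiber is trigonal in case \textup{(II)} and is not trigonal in case \textup{(I)}.
\end{theo}

A general surface of type (I) is a free $\ZZ_5^2$-quotient of the inverse image of an elliptic quintic scroll under a quadratic endomorphism of $\PP^4$.

\begin{theo}\label{moduli}
The moduli space $\fM$ of these surfaces is connected and has exactly two irreducible components. Both are unirational of dimension $3$. All the surfaces have fundamental group $\ZZ^2$.
\end{theo}

Theorem \ref{bound} settles the one value of $\chi$ for which the main inequality of \cite{LL1} was not known to be optimal (see Corollary \ref{allchi}).

The proofs go as follows.

In Section 3 we recall why $V=f_*\omega_S$ is stable when $g\geq 5$, and why the canonical model of $S$ is then embedded in $\PP(V)$. These reductions are due to Ling and L\"u, Ishida, Takahashi and Konno. What remains is to understand the bundle $N\subset \Sym^2V$ of quadrics containing the fibers.

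Our first tool is the Fourier--Mukai transform, which makes $\PP(V)$ a product after an isogeny, with an action of a Heisenberg group. For surfaces with $p_g=q=2$, this base change and the resulting symmetry were used by Chen and Hacon \cite{CH}, Alessandro and Catanese \cite{AC}, and Du, Jiang and Zhang \cite{DJZ}. When $g=6$, the quadrics turn out to be independent of the fiber, and this is incompatible with the symmetry (Section 4). When $g=5$, they vary inside a fixed irreducible representation. This produces the elliptic quintic scroll and allows us to write down a smooth example (Section 5).

Our second tool is Atiyah's classification of stable bundles. In the trigonal case it shows that the threefold swept out by the cubic scrolls containing the fibers depends only on $E$, which leads to Theorem \ref{class} (Section 6). In Section 7 we count moduli and deform some surfaces of type (II) to surfaces of type (I).

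\section{Preliminaries}

Projective bundles parametrize one-dimensional quotients. We often use the same symbol for a bundle on $E$ and for its pull-back to a variety over $E$.

\subsection{Vector bundles on elliptic curves}
We use the following standard facts (see \cite{At}). Let $r>0$ and $d$ be coprime. A bundle of rank $r$ and degree $d$ on $E$ is stable iff it is semistable iff it is indecomposable. The determinant is a bijection from the isomorphism classes of such bundles to $\Pic^d(E)$.

Tensor products, symmetric powers and \'etale pull-backs of semistable bundles are semistable. A semistable bundle of positive degree is ample and has no $H^1$. Hence, if $B_1$ and $B_2$ are semistable with slopes $\mu(B_1)<\mu(B_2)$, then $\Ext^1(B_1,B_2)=0$ and
\begin{equation}\label{hom}
\dim\Hom(B_1,B_2)=\rank B_1\deg B_2-\rank B_2\deg B_1.
\end{equation}

\subsection{The Fourier--Mukai transform and Heisenberg groups}\label{heis}
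Let $V$ be stable of rank $g$ and degree $1$ on $E$. Then $V^\vee$ is the Fourier--Mukai transform of a line bundle $L$ of degree $g$ on the dual curve $\tilde E$. Let $\varphi:\tilde E\rightarrow E$ be the isogeny defined by $L$, and let $G\simeq\ZZ_g^2$ be its kernel. By \cite[Proposition 3.11]{Mu},
\begin{equation}\label{FM}
\varphi^*V\simeq W\otimes L,\qquad W:=\Hom(L,\varphi^*V).
\end{equation}

The theta group $\cG$ of $L$ is a central extension of $G$ by $\CC^*$, and its commutator subgroup is $\mu_g$ (see \cite[Chapter 6]{BL}). It acts on $L$, and on $\varphi^*V$ through $G$. So it acts on $W$, the center acting with weight $-1$, and (\ref{FM}) is equivariant. For each $k$ prime to $g$, the group $\cG$ has a unique irreducible representation of central weight $k$, and this representation has dimension $g$. Thus $W$ is irreducible. It has a basis $(x_i)_{i\in\ZZ_g}$ on which suitable lifts $\sigma,\tau$ of generators of $G$ act by
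$$\sigma x_i=x_{i+1},\qquad \tau x_i=\zeta^ix_i,$$
where $\zeta$ is a primitive $g$-th root of unity.

\subsection{Canonical curves}\label{curves}
Let $F\subset\PP^{g-1}$ be a smooth non-hyperelliptic canonical curve of genus $g\geq5$. By the theorems of Max Noether and Enriques--Babbage--Petri (see \cite[Chapter III]{ACGH}), $F$ is projectively normal, and the intersection of the quadrics containing $F$ is
\begin{itemize}
\item a rational normal scroll of degree $g-2$ whose rulings cut out the $g^1_3$, if $F$ is trigonal;
\item the Veronese surface, if $F$ is a plane quintic;
\item $F$ itself otherwise.
\end{itemize}

Suppose that $g=5$. If $F$ is not trigonal, it is a complete intersection of three quadrics. If $F$ is trigonal, the scroll is the smooth cubic scroll $\mathbb F_1$. Writing $H$ for the hyperplane class and $\ell$ for a ruling, we have $F\sim 3H-\ell\sim H-K_{\mathbb F_1}$. The three quadrics then have exactly two independent linear syzygies. Up to a common nonzero scalar, they are the signed maximal minors of the $3\times2$ matrix of these syzygies.

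\subsection{The Albanese fibration}\label{albanese}
Let $S$ be a minimal surface of general type with $p_g=q=1$ and $K_S^2=4$, and let $X$ be its canonical model. The Albanese morphism factors through a fibration $X\rightarrow E$, again denoted by $f$. Put $V_n=f_*\omega_X^{\otimes n}$ and $V=V_1$. We have $R^1f_*\omega_X=\cO_E$ and $R^1f_*\omega_X^{\otimes n}=0$ for $n\geq2$. In particular, the formation of $V_n$ commutes with base change. By Riemann--Roch, $V$ has rank $g$ and degree $1$, and for $n\geq 2$
\begin{equation}\label{Vn}
\rank V_n=(2n-1)(g-1),\qquad \deg V_n=1+2n(n-1).
\end{equation}

Conversely, let $X$ be a projective surface with at most rational double points and $\omega_X$ ample. Suppose that $f:X\rightarrow E$ is a morphism such that $f_*\cO_X=\cO_E$ and $f_*\omega_X$ is stable of rank $5$ and degree $1$. Then the Leray spectral sequence gives $h^0(\omega_X)=h^1(\omega_X)=1$. So $X$ is the canonical model of a surface with $p_g=q=1$, the morphism $f$ is its Albanese fibration, and $g=5$.

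\section{The relative canonical map}

In this section $S$ is a minimal surface of general type with $p_g=q=1$, $K_S^2=4$ and $g\geq5$. The two statements below are known. We recall the arguments, since everything else rests on them.

\begin{prop}[\cite{Is}, {\cite[Subsection 3.1]{LL1}}]\label{stable}
The general fiber of $f$ is not hyperelliptic, and $V$ is stable.
\end{prop}
\begin{proof}
A relatively minimal hyperelliptic fibration over an elliptic curve with $K^2=4\chi>0$ has genus at most $2\chi+2$ by \cite{Is} (see also \cite[Theorem 3.1]{LL2}). This gives the first assertion.

The bundle $V$ is the direct sum of an ample bundle and of torsion line bundles (see for instance \cite{PPS}). An ample bundle of degree $1$ is indecomposable. So if $V$ is not stable, it has a torsion line bundle as a direct summand. Let $E'\rightarrow E$ be the cyclic \'etale cover defined by this line bundle, and let $X'=X\times_EE'$. Then $X'$ has maximal Albanese dimension and $K_{X'}^2=4\chi(\cO_{X'})$. By \cite{BPS, LZ}, such a canonical model is a flat double cover of its Albanese variety $A'$, which is a surface.

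The Galois group of $E'/E$ acts freely on $A'$, since it acts freely on $E'$. The quotient $B$ has irregularity $1$, so it is a bielliptic surface with Albanese fibration $B\rightarrow E$. The surface $X$ is a double cover of $B$, and $K_X$ is the pull-back of an ample class $\Lambda$. We have $\Lambda^2=2$, and $\Lambda$ has degree $g-1$ on the fibers of $B\rightarrow E$. By \cite[Theorem 1.4]{Se}, $\mathrm{Num}(B)$ has a basis of nef classes $e_1,e_2$ with $e_i^2=0$ and $e_1e_2=1$, such that the Albanese fiber is $\beta e_2$ with $\beta\leq3$. Hence $\Lambda=e_1+e_2$ and $g-1=\beta\leq3$, a contradiction.
\end{proof}

The degree estimate in the next proof is due to Ling, and the generation in degree one to Takahashi and Konno (see \cite[Sections 3 and 4]{Li2}).

\begin{lemm}\label{embedding}
We have $g\leq 6$, and $\Sym^nV\rightarrow V_n$ is surjective for all $n$. Hence $X$ is embedded in $\PP(V)$ with $\omega_X=\cO_X(1)$.
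\end{lemm}
\begin{proof}
By Noether's theorem, the image of $\Sym^2V\rightarrow V_2$ has rank $3g-3$. Since $\Sym^2V$ is semistable of slope $2/g$, the degree $d$ of the image satisfies
$$4<\frac{6(g-1)}{g}\leq d\leq \deg V_2=5.$$
Thus $g\leq6$ and $d=5$, so $\Sym^2V\rightarrow V_2$ is surjective.

The system $|2K_S+2F|$, where $F$ is a fiber, has no base points. Otherwise Reider's theorem \cite{Re} would give an effective divisor $C$ with $((K_S+2F)C,\, C^2)=(0,-1)$ or $(1,0)$. Then $FC=0$ and $K_SC+C^2$ would be odd. It follows that $f^*V\rightarrow\omega_X$ is surjective.

Let now $X_t$ be any fiber and $\omega$ its dualizing sheaf. Choose $s_0,s_1\in H^0(\omega)$ without common zeros. For $n\geq2$, their Koszul complex gives
$$C_n:=H^0(\omega^n)/(s_0,s_1)H^0(\omega^{n-1})\simeq\ker\big(H^1(\omega^{n-2})\rightarrow H^1(\omega^{n-1})^{\oplus2}\big).$$
So $C_n=0$ for $n\geq4$, $C_3=H^1(\omega)=\CC$, and $C_2$ is a nonzero subspace of $H^1(\cO_{X_t})$. By Serre duality $H^0(\omega)\otimes C_2\rightarrow C_3$ is surjective. Hence the canonical ring of $X_t$ is generated in degree one.
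\end{proof}

We denote by $N$ the kernel of $\Sym^2V\rightarrow V_2$. Then
\begin{equation}\label{N}
\rank N=\frac{(g-2)(g-3)}{2},\qquad \deg N=g-4.
\end{equation}

\section{The Albanese genus cannot be $6$}

\begin{theo}\label{no6}
There is no minimal surface of general type with $p_g=q=1$, $K^2=4$ and $g=6$.
\end{theo}
\begin{proof}
Suppose that $g=6$. By (\ref{FM}) and (\ref{N}), $\varphi^*N\otimes L^{-2}$ is a subbundle of $\Sym^2W\otimes\cO_{\tilde E}$ of rank $6$ and degree $36\cdot2-6\cdot12=0$. The associated morphism from $\tilde E$ to the Grassmannian is therefore constant. Thus $\varphi^*N\otimes L^{-2}=I\otimes\cO_{\tilde E}$ for a $\cG$-invariant subspace $I\subset\Sym^2W$.

Let $Z\subset\PP(W)=\PP^5$ be the zero scheme of $I$. It is $G$-invariant, and it is the intersection of the quadrics containing a general fiber of $f$. By Subsection \ref{curves}, $Z$ is a canonical curve, a Veronese surface or a quartic scroll. It is not a cone, since $W$ is irreducible.

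The line bundle $\cO_Z(k)$ is $\cG$-linearized with central weight $-k$. Suppose that it also has a $G$-linearization. The two actions of $\cG$ then differ by a character, which is trivial on the commutator subgroup $\mu_6$. Hence $6$ divides $k$.

On the other hand, $\omega_Z$ is $G$-linearized. For a canonical curve we have $\cO_Z(1)\simeq\omega_Z$, and for the Veronese surface we have $\cO_Z(3)\simeq\omega_Z^{-2}$. A smooth quartic scroll has a unique ruling by lines $r:Z\rightarrow\PP^1$. So $r$ is equivariant for an action of $G$ on $\PP^1$, and $\cO_Z(2)\simeq\omega_Z^{-1}\otimes r^*\omega_{\PP^1}^{-1}$ is $G$-linearized. In each case we reach a contradiction.
\end{proof}

\begin{rema}
The non-existence of Heisenberg invariant surfaces of minimal degree in $\PP^5$ was proved in \cite[Subsection 7.3]{DJZ}, using the lists of finite subgroups of $\mathrm{PGL}_2$ and $\mathrm{PGL}_3$. The argument with linearizations replaces these lists.
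\end{rema}

\section{Examples of surfaces with Albanese genus $5$}

\subsection{Surfaces of type (I)}
Let $V$ and $N$ be stable bundles of ranks $5$ and $3$ with $\det V\simeq\det N$ of degree $1$. We keep the notation of Subsection \ref{heis}.

The representation $\Sym^2W$ is the sum of three copies of one irreducible representation. Its irreducible subrepresentations are the spaces $R_\lambda$, for $\lambda=(\lambda_0:\lambda_1:\lambda_2)\in\PP^2$, spanned by
$$Q_i=\lambda_0x_i^2+\lambda_1x_{i+1}x_{i-1}+\lambda_2x_{i+2}x_{i-2},\qquad i\in\ZZ_5.$$
Each $R_\lambda\otimes L^2$ descends to a subbundle $U_\lambda\subset\Sym^2V$. These subbundles are all isomorphic to one stable bundle $U$ of rank $5$ and degree $2$, and $\Sym^2V\simeq U^{\oplus3}$.

By (\ref{hom}), there is a unique nonzero map $N\rightarrow U$ up to scalars. It is injective, because there is no integer between $r/3$ and $2r/5$ for $r=1,2$. Its image is saturated, because subsheaves of $U$ of rank $3$ have degree at most $1$. The quotient $U/N$ has rank $2$ and degree $1$. It is stable, since its quotient line bundles have positive degree.

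Thus, up to scalars, the nonzero maps $N\rightarrow\Sym^2V$ are the maps $j_\lambda:N\rightarrow U_\lambda\subset\Sym^2V$. Let $X_\lambda\subset\PP(V)$ be the zero scheme of the corresponding section of $N^\vee(2)$.

\begin{defi}
If $X_\lambda$ is a surface with at most rational double points, we call it a surface of type (I).
\end{defi}

\begin{lemm}\label{invI}
A surface of type \textup{(I)} is the canonical model of a surface with $p_g=q=1$, $K^2=4$ and $g=5$. Its general Albanese fiber is not trigonal.
\end{lemm}
\begin{proof}
Write $X=X_\lambda$. Since $\omega_{\PP(V)}=\cO(-5)\otimes\det V$, adjunction gives $\omega_X=\cO_X(1)$, which is ample. The Koszul resolution
$$0\rightarrow\wedge^3N(-6)\rightarrow\wedge^2N(-4)\rightarrow N(-2)\rightarrow\cO\rightarrow\cO_X\rightarrow0$$
gives $f_*\cO_X=\cO_E$ and $f_*\omega_X=V$, so Subsection \ref{albanese} applies. Let $H$ be the tautological class of $\PP(V)$ and $\Phi$ the class of a fiber. Then $H^5=H^4\Phi=1$, and
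$$K_X^2=H^2\cdot c_3(N^\vee(2))=H^2(8H^3-4H^2\Phi)=4.$$
A general fiber is a canonical curve cut out by quadrics, so it is not trigonal.
\end{proof}

\begin{prop}\label{existI}
Suppose that the quadrics $Q_i$ have no common zero, and let $q:\PP(W)\rightarrow\PP(R_\lambda)$ be the morphism they define. Then there is a $G$-invariant smooth elliptic quintic scroll $\Sigma\subset\PP(R_\lambda)$ such that $X_\lambda$ is the quotient of $q^{-1}(\Sigma)$ by the free action of $G$. Moreover, $X_{(1:0:0)}$ is a smooth surface.
\end{prop}
\begin{proof}
The bundle $B=\varphi^*(U_\lambda/N)\otimes L^{-2}$ is semistable of rank $2$ and degree $25-20=5$, and it is an equivariant quotient of $R_\lambda\otimes\cO_{\tilde E}$. Since $R_\lambda$ is irreducible and $h^0(B)=5$, we have $R_\lambda=H^0(B)$. Since $H^1(B(-t-t'))=0$ for all $t,t'\in\tilde E$, these sections embed $\PP(B)$ in $\PP(R_\lambda)$ as a quintic scroll $\Sigma$. The group $G$ acts freely on $\Sigma$, because it acts on $\tilde E$ by translations.

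The subbundle $\varphi^*N\otimes L^{-2}\subset R_\lambda\otimes\cO_{\tilde E}$ gives the equations of $\PP(B)$ in $\tilde E\times\PP(R_\lambda)$. It also gives the equations of $X_\lambda\times_E\tilde E$ in $\tilde E\times\PP(W)$. Hence $X_\lambda\times_E\tilde E\simeq q^{-1}(\Sigma)$, which is the first assertion.

Now let $\lambda=(1:0:0)$, so that $q$ is given by $y_i=x_i^2$. Let $C_i$ be the divisor of $y_i$ on $\Sigma$. It suffices to show that $\sum C_i$ has simple normal crossings. Indeed, $q^{-1}(\Sigma)$ is then obtained locally by taking square roots of units and of distinct members of a coordinate system.

Each $C_i$ is $\tau$-invariant, and it is the sum of a section and at most four rulings. Since $\tau$ permutes the rulings in orbits of length $5$, the curve $C_i$ is a section, hence smooth. For $i\neq j$, the curves $C_i$ and $C_j$ are distinct and $C_iC_j=5$. Their intersection is $\tau$-invariant, so it consists of five points and is transversal.

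Suppose finally that three of the curves, $C_i$, $C_j$ and $C_k$, have a common point. Then $y_j$ and $y_k$ have the same divisor on $C_i$, namely the orbit of this point. So $y_j-cy_k$ vanishes on $C_i$ for some $c\in\CC$. Its divisor on $\Sigma$ must then be $C_i$, and $y_j-cy_k$ is a multiple of $y_i$. This is absurd.
\end{proof}

\subsection{Surfaces of type (II)}\label{typeII}
Let $A=E\times E$, with coordinates $(u,v)$, diagonal $\Delta$ and involution $\iota(u,v)=(v,u)$. Let $p:A\rightarrow T=E^{(2)}$ be the quotient. The sum $s:A\rightarrow E$ factors through a $\PP^1$-bundle $T\rightarrow E$. For $a,b\in E$ put
$$\Theta_{a,b}=\{u=a\}+\{u-v=b\},\qquad M=M_{a,b}=\cO_A(\Theta_{a,b}).$$
Since $(u,u-v)$ is another system of coordinates on $A$, the bundle $M$ is a product principal polarization. Every line bundle algebraically equivalent to it is $M_{a',b'}$ for a unique pair $(a',b')$.

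Let $\cF=p_*M$ and $Y=Y_M=\PP_T(\cF)$. We denote by $H$ the tautological class, and by $\pi:Y\rightarrow T$ and $h:Y\rightarrow E$ the projections.

The degree of $M$ on the fibers of $s$ is $1+4=5$. Hence $\cF$ restricts to $\cO(1)\oplus\cO(2)$ on every ruling of $T$. The bundle $V_M:=s_*M=h_*\cO_Y(H)$ has rank $5$ and degree $\chi(M)=1$. Since $H^1(V_M\otimes P)=0$ for all $P\in\Pic^0(E)$, each indecomposable summand of $V_M$ has positive degree, so $V_M$ is stable. Thus $Y$ is embedded in $\PP(V_M)$ as a family of smooth cubic scrolls, and $H$ is ample.

The surjection $p^*\cF\rightarrow M$ embeds $A$ in $Y$ as a divisor, with $H|_A=M$.

\begin{lemm}\label{pencil}
We have $A\in|-K_Y|$ and $H^3=2$. The system $|H|$ consists of one divisor $Z$, and $|H-K_Y|$ is a pencil. Each member of this pencil other than $A+Z$ cuts out on $A$ the same curve
$$\Theta'=\{u-v=c\}+\{2u-v=c'\},$$
for some $c,c'\in E$. The only singularity of $\Theta'$ is one node.
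\end{lemm}
\begin{proof}
The class $K_Y+A$ has degree $0$ on the fibers of $\pi$, so it equals $\pi^*D$ for some $D$, and $p^*D=K_A=0$. As the double cover $p$ is ramified, $p^*$ is injective on $\Pic(T)$. Hence $D=0$.

The numerical class of a fiber of $mu+nv:A\rightarrow E$ depends quadratically on $(m,n)$. We may therefore denote it by $(mu+nv)^2$ and add such classes as quadratic forms. We have $M\equiv u^2+(u-v)^2$ and $\iota^*M(-\Delta)\equiv v^2$. The exact sequence
$$0\rightarrow\iota^*M(-\Delta)\rightarrow p^*\cF\rightarrow M\rightarrow0$$
gives $c_1(\cF)^2=3$ and $c_2(\cF)=1$. So $H^3=c_1(\cF)^2-c_2(\cF)=2$.

Since $K_Y=-2H+\pi^*(\det\cF+K_T)$ and $p^*K_T=-\Delta$, we get
\begin{align*}
(H-K_Y)|_A=2M-\iota^*M+2\Delta&\equiv 2u^2-v^2+3(u-v)^2\\
&=(u-v)^2+(2u-v)^2.
\end{align*}
As $(u-v,2u-v)$ is a system of coordinates on $A$, this is again a product principal polarization. Its unique effective divisor $\Theta'$ has the stated form. Finally $h^0(H)=h^0(M)=1$ and $h^1(H)=h^1(M)=0$. We conclude with the sequence
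$$0\rightarrow\cO_Y(H)\rightarrow\cO_Y(H+A)\rightarrow\cO_A(\Theta')\rightarrow0.\qedhere$$
\end{proof}

\begin{defi}
A member of $|H-K_Y|$ with at most rational double points is called a surface of type (II).
\end{defi}

\begin{lemm}\label{invII}
A surface $X$ of type \textup{(II)} is the canonical model of a surface with $p_g=q=1$, $K^2=4$ and $g=5$. We have $f_*\omega_X=V_M$, and the general Albanese fiber is trigonal.
\end{lemm}
\begin{proof}
By adjunction $K_X=H|_X$ is ample, and $K_X^2=H^3+H^2A=2+M^2=4$. The sheaves $R^ih_*\cO_Y(K_Y-H)$ and $R^ih_*\cO_Y(K_Y)$ vanish for $i=0,1$. Hence $f_*\cO_X=\cO_E$ and $f_*\omega_X=V_M$, and Subsection \ref{albanese} applies. The projection $\pi$ has degree $3$ on $X$, and it maps the fibers of $f$ to the rulings of $T$.
\end{proof}

\begin{prop}\label{existII}
If $b$ is not a point of exact order $2$, a general member of $|H-K_Y|$ is a surface of type \textup{(II)}.
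\end{prop}
\begin{proof}
We first show that $Z$ is smooth and irreducible. If the nonzero section of $\cF$ vanished along a curve $\Gamma$, we would have $p^*\Gamma\leq\Theta_{a,b}$. Since $p^*\Gamma$ is $\iota$-invariant, it would be the curve $\{u-v=b\}$ with $2b=0$, hence $\Delta$. But $\Delta$ occurs with even multiplicity in every pull-back. So the section has finitely many zeros. As $c_2(\cF)=1$, it has one simple zero, and $Z$ is the blow-up of $T$ at that point.

Let $X\neq A+Z$ be a member of the pencil. It does not contain $A$. It does not contain $Z$ either, because $Z\cap A=\Theta_{a,b}$ is not contained in $\Theta'$. So the base locus is a curve in $A\cup Z$. By Bertini's theorem, a general $X$ is smooth outside this curve. We show that it has finitely many singular points, and that at each of them the Hessian of a local equation has rank at least $2$. Such points are of type $A_n$.

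Along $A$ this is clear, since $X\cap A=\Theta'$ is smooth except for one node.

On $Z\setminus A$, write the members of the pencil locally as $X_t=\{F_0+tF_1=0\}$, where $F_1$ is an equation of $A+Z$. Here $dF_1\neq0$, so each base point is singular on at most one $X_t$. The set of pairs $(x,t)$ with $x\in Z\setminus A$ singular on $X_t$ has therefore dimension at most $1$. For general $t$ there are finitely many such $x$, and each of them moves in an analytic arc $x(t)$. Differentiating the identities $(dF_0+t\,dF_1)(x(t))=0$ and $F_1(x(t))=0$, we get
$$\mathrm{Hess}(F_0+tF_1)(\dot x,\,\cdot\,)=-dF_1\neq0,\qquad dF_1(\dot x)=0.$$
So the Hessian has an isotropic vector outside its kernel, and its rank is at least $2$.
\end{proof}

Lemma \ref{embedding}, Theorem \ref{no6}, Lemma \ref{invI} and Proposition \ref{existI} prove Theorem \ref{bound}.

\begin{coro}\label{allchi}
Let $S$ be a minimal surface of general type with $K_S^2\leq4\chi$, where $\chi=\chi(\cO_S)$, whose Albanese image is a curve. Then its Albanese genus satisfies
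$$g\leq\max\{5,\,3\chi+1\}.$$
For every $\chi\geq1$ there are surfaces for which equality holds.
\end{coro}
\begin{proof}
For $\chi\geq2$ both statements are \cite[Theorem 1.2]{LL1}. Let $\chi=1$. If $q\geq2$, the inequality $\chi\geq(g-1)(q-1)$ gives $g=2$. If $q=1$ and $K_S^2\leq3$, then $g\leq3$ by \cite{Ca, Ho, CC1}. The remaining case is Theorem \ref{bound}.
\end{proof}

\section{Characterization of the surfaces with Albanese genus $5$}

In this section $X\subset\PP(V)$ is the canonical model of a surface with $p_g=q=1$, $K^2=4$ and $g=5$. By (\ref{N}), the subbundle $j:N\hookrightarrow\Sym^2V$ has rank $3$ and degree $1$. A subsheaf of $N$ of rank $r\leq2$ has degree at most $2r/5<1$, so $N$ is stable. We study the multiplication map
$$\nu:N\otimes V\rightarrow\Sym^3V.$$
Its source is semistable of rank $15$ and degree $8$. Its target is semistable of rank $35$ and degree $21$.

\subsection{The case where the general fiber is not trigonal}

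\begin{theo}\label{classI}
If the general fiber of $f$ is not trigonal, then $X$ is of type \textup{(I)}.
\end{theo}
\begin{proof}
By Lemma \ref{embedding} and (\ref{Vn}), the kernel $I_3$ of $\Sym^3V\rightarrow V_3$ has rank $35-20=15$ and degree $21-13=8$. A general fiber is a complete intersection of three quadrics, so $\nu:N\otimes V\rightarrow I_3$ is generically bijective. As the degrees agree, it is an isomorphism. Hence every cubic containing a fiber $X_t\subset\PP^4$ lies in the ideal generated by the quadrics containing $X_t$.

We claim that the ideal of $X_t$ is generated in degree at most $3$. Its coordinate ring is $\bigoplus_{n\in\ZZ}H^0(\omega_{X_t}^n)$. This ring is Cohen--Macaulay, and its canonical module is its own shift by $1$. So its minimal free resolution over the polynomial ring $R$ in five variables is self-dual, of the form
$$0\rightarrow R(-6)\rightarrow F_1^\vee(-6)\rightarrow F_1\rightarrow R.$$
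The ideal contains no linear form, so the generators of $F_1^\vee(-6)$ have degree at least $3$. Therefore those of $F_1$ have degree at most $3$.

It follows that $X$ is the zero scheme of $j$. Adjunction gives $\omega_X\simeq\cO_X(1)\otimes f^*(\det V\otimes\det N^{-1})$. Since $\omega_X=\cO_X(1)$ and $f^*$ is injective on $\Pic(E)$, we get $\det N\simeq\det V$.
\end{proof}

The comparison of degrees in this proof is the equality case of the inequality $K_f^2\geq4\chi_f$ for fibrations of genus $5$ whose general fiber is neither hyperelliptic nor trigonal (see \cite{Ko, Te}).

\subsection{The case where the general fiber is trigonal}
Now $\cE:=\ker\nu$ has rank $2$. Let $m:\cE\rightarrow N\otimes V$ be the inclusion.

\begin{lemm}\label{syzygy}
The bundle $\cE$ is stable, $\det\cE\simeq\det N$, and $m$ spans $\Hom(\cE,N\otimes V)$.
\end{lemm}
\begin{proof}
The image of $\nu$ has rank $13$, so its degree is at most $39/5$. Hence $\deg\cE\geq8-7=1$.

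The maximal minors of $m$ form a map $\wedge^2\cE\rightarrow\wedge^2N\otimes\Sym^2V$, that is, a section of
$$\mathcal Hom(N,\Sym^2V)\otimes\det N\otimes\det\cE^{-1}.$$
By Subsection \ref{curves}, this section is a nonzero multiple of $j$ at a general point of $E$. Since $j$ vanishes nowhere, the ratio is a nonzero regular section of $\det N\otimes\det\cE^{-1}$. This line bundle has degree at most $0$, so it is trivial.

Line subbundles of $\cE$ have degree at most $8/15$, so $\cE$ is stable. By (\ref{hom}), $\dim\Hom(\cE,N\otimes V)=2\cdot8-15=1$.
\end{proof}

\begin{theo}\label{classII}
If the general fiber of $f$ is trigonal, then $X$ is of type \textup{(II)}.
\end{theo}
\begin{proof}
Let $Y(X)\subset\PP(V)$ be the closure of the union of the cubic scrolls containing the general fibers. It is the only irreducible component of the degeneracy locus of $m:\cE(-1)\rightarrow N$ which dominates $E$. By Lemma \ref{syzygy}, it is determined by the isomorphism classes of $V$ and $N$.

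By Proposition \ref{existII}, there is a surface $X'\subset Y_{M'}$ of type (II) over the same curve $E$. Let $V'$, $N'$ and $\cE'$ be its bundles. Clearly $Y(X')=Y_{M'}$. For a translation $t$ of $E$ and $P\in\Pic^0(E)$, consider the bundles
$$t^*V'\otimes P,\qquad t^*N'\otimes P^2,\qquad t^*\cE'\otimes P^3.$$
The translation $t$ acts on $\Pic^1(E)$ as tensor product with an element $\xi\in\Pic^0(E)$, and every $\xi$ occurs. So the three determinants are multiplied by $\xi\otimes P^5$, $\xi\otimes P^6$ and $\xi\otimes P^6$. We can thus choose $t$ and $P$ so that the three bundles are isomorphic to $V$, $N$ and $\cE$.

Lift $t$ to a translation $t_A$ of $A$ by a point of $\Delta$, and put $M=t_A^*M'\otimes s^*P$. By the uniqueness of $m$, we obtain an isomorphism over $E$
$$(Y(X),\cO(1))\simeq(Y_M,\cO(H)).$$

So $X$ is a divisor on the smooth threefold $Y=Y_M$, with $K_X=H|_X$. By Subsection \ref{curves}, the class $K_Y+X-H$ is trivial on a general fiber of $h$. As $h$ is smooth with fibers $\mathbb F_1$, this class is the pull-back of a line bundle on $E$. Its restriction to $X$ is trivial by adjunction, so the class itself is trivial. Hence $X\in|H-K_Y|$.
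\end{proof}

Together with Lemmas \ref{invI} and \ref{invII}, Theorems \ref{classI} and \ref{classII} prove Theorem \ref{class}.

\section{The moduli space}

By Theorem \ref{class}, $\fM$ is the disjoint union of the sets $\fM_{\rm I}$ and $\fM_{\rm II}$ of surfaces of the two types.

\subsection{The irreducible components}
We first attach an invariant to the threefold $Y=Y_M$, where $M=M_{a,b}$. Let $N_M$ be the kernel of the surjection $\Sym^2V_M\rightarrow h_*\cO_Y(2H)$. It is the bundle $N$ of every surface of type (II) in $Y$. Put
$$\delta(M)=\det V_M\otimes\det N_M^{-1}.$$

Replacing $M$ by $M\otimes s^*P$, with $P\in\Pic^0(E)$, twists $V_M$ by $P$ and $N_M$ by $P^2$. So it multiplies $\delta(M)$ by $P^{-1}$. Since $s^*P=u^*P^2\otimes(u-v)^*P^{-1}$, the parameter $b$ of $M\otimes s^*P$ runs exactly once through $E$ as $P$ varies. By Proposition \ref{existII} and (\ref{N}), it follows that $N_M$ is always stable of degree $1$, so $\delta(M)\in\Pic^0(E)$. Translations by points of $\Delta$ move $a$ arbitrarily and change neither $b$ nor $\delta(M)$. We conclude that $\delta(M)$ depends only on $b$, and that
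\begin{equation}\label{delta}
\delta:E\rightarrow\Pic^0(E),\quad b\mapsto\delta(M_{0,b})\quad\text{is bijective}.
\end{equation}

\begin{prop}\label{components}
The closures of $\fM_{\rm I}$ and $\fM_{\rm II}$ are the irreducible components of $\fM$. They are distinct and unirational of dimension $3$.
\end{prop}
\begin{proof}
Let $E$ vary in the Legendre family over $\PP^1\setminus\{0,1,\infty\}$.

For type (I) we may assume after a translation that $\det V=\det N=\cO_E(0)$. These bundles exist over the whole family, by Atiyah's construction through successive extensions by $\cO_E$. So $\fM_{\rm I}$ is the image of a nonempty open subset of a $\PP^2$-bundle over a rational curve.

For type (II) we may assume that $a=0$. The pairs $(E,b)$ form the total space of the Legendre family, which is a rational surface. So $\fM_{\rm II}$ is the image of a nonempty open subset of a $\PP^1$-bundle over this surface.

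We claim that both parametrizations are finite-to-one. The surface determines $E$ up to isomorphism. For type (II) it also determines $b$ up to finitely many choices, by (\ref{delta}). Once these data are fixed, so is $V$. An isomorphism between two of our surfaces in $\PP(V)$ induces an automorphism $\gamma$ of the curve $E$ with $\gamma^*V\simeq V$, and it is the restriction of the resulting automorphism of $\PP(V)$. There are finitely many such $\gamma$, since they fix the point defined by $\det V$. Each of them gives only one automorphism of $\PP(V)$, since $V$ is simple. Finally, the subscheme $X\subset\PP(V)$ determines $\lambda$, respectively the member of the pencil. This proves the claim.

So $\fM_{\rm I}$ and $\fM_{\rm II}$ are disjoint irreducible constructible sets of dimension $3$, and the proposition follows.
\end{proof}

\subsection{Connectedness}

\begin{prop}\label{deform}
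If $\delta(M)$ is trivial, every surface $X\subset Y_M$ of type \textup{(II)} is a flat limit of surfaces of type \textup{(I)}.
\end{prop}
\begin{proof}
Write $Y$, $V$, $N$ for $Y_M$, $V_M$, $N_M$. The smooth threefold $Y\subset\PP(V)$ is the zero scheme of the section $j$ of the rank $3$ bundle $N^\vee(2)$. So its normal bundle $\cN$ fits in an exact sequence
$$0\rightarrow\cN\rightarrow N^\vee(2)|_Y\rightarrow\cL\rightarrow0,$$
where $\cL$ is a line bundle. Taking determinants, we find
$$\cL\simeq\cO_Y(H-K_Y)\otimes h^*\delta(M)\simeq\cO_Y(X).$$

We claim that $H^1(Y,\cN)=0$. Each fiber $Y_t\simeq\mathbb F_1$ satisfies $H^1(T_{Y_t})=H^2(T_{Y_t})=0$. By the Euler sequence, $H^0(T_{\PP^4}|_{Y_t})=\End(V_t)/\CC$ and $H^1(T_{\PP^4}|_{Y_t})=0$. Hence $R^1h_*\cN=0$, and $h_*\cN$ is a quotient of the bundle $\mathcal End_0(V)$ of traceless endomorphisms. Since $V$ is simple, $H^1(\mathcal End_0(V))=H^0(\mathcal End_0(V))^\vee=0$. The claim follows.

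Therefore the equation of $X$ lifts to an element
$$j'\in H^0(Y,N^\vee(2))=\Hom(N,\Sym^2V/N).$$
This space is the tangent space at $N$ to the Quot scheme of $\Sym^2V$. The Quot scheme is smooth at this point, because $\Ext^1(N,\Sym^2V/N)$ is a quotient of $\Ext^1(N,\Sym^2V)=0$. So there is a family of subbundles $j_\epsilon:N_\epsilon\hookrightarrow\Sym^2V$ over a disc $D$, with $j_0=j$ and with tangent vector $j'$. Let $\mathcal X\subset\PP(V)\times D$ be the scheme-theoretic closure of the part of the zero scheme of $(j_\epsilon)$ which lies over $\epsilon\neq0$.

The central fiber of $\mathcal X$ is contained in $Y$. Near a point of $Y$, choose a frame of $N^\vee(2)$ in which $j=(0,\alpha,\beta)$, where $\alpha$ and $\beta$ are local equations of $Y$. After extending the frame, we have
$$j_\epsilon=(\epsilon\gamma,\ \alpha+\epsilon\alpha',\ \beta+\epsilon\beta').$$
The restriction of $\gamma$ to $Y\times\{0\}$ is the image of $j'$ in $\cL$, which is a local equation of $X$. Thus $\gamma$ is a unit at the points of $Y\setminus X$, and $\epsilon,\alpha,\beta,\gamma$ is a regular sequence at the points of $X$. It follows that $\mathcal X$ is locally defined by
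$$\gamma=\alpha+\epsilon\alpha'=\beta+\epsilon\beta'=0,$$
and that it is flat over a neighborhood of $0\in D$ with central fiber $X$.

For small $\epsilon\neq0$, the fiber $\mathcal X_\epsilon$ is therefore the canonical model of a surface in $\fM$. Its fibers over $E$ are complete intersections of three quadrics, so it is of type (I) by Theorem \ref{classI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
The components were found in Proposition \ref{components}. To see that they meet, take for $E$ the curve $y^2=x^3-2$. By (\ref{delta}), there is a unique $b\in E$ such that $\delta(M_{0,b})$ is trivial. The construction of $\delta$ is compatible with automorphisms of the field $\CC$, so $b$ is fixed by all of them. No point of order $2$ on this curve has that property. By Proposition \ref{existII}, $Y_{M_{0,b}}$ contains a surface of type (II), and by Proposition \ref{deform} this surface lies on both components.

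Since $\fM$ is connected, the minimal surfaces it parametrizes are all diffeomorphic. So it is enough to compute the fundamental group of the smooth surface $X=q^{-1}(\Sigma)/G$ of Proposition \ref{existI}. The surface $q^{-1}(\Sigma)$ is the inverse image of the diagonal under the finite morphism $\PP^4\times\Sigma\rightarrow\PP^4\times\PP^4$ given by $q$ and the inclusion. The source is smooth of dimension $4+2$. The connectedness theorem \cite[Theorem 9.2]{FL} therefore gives an exact sequence
$$\pi_2(\PP^4\times\Sigma)\rightarrow\ZZ\rightarrow\pi_1(q^{-1}(\Sigma))\rightarrow\pi_1(\Sigma)\rightarrow1,$$
in which the first map is the difference of the degrees in the two factors of $\PP^4\times\PP^4$. A ruling of $\Sigma$ maps to a generator of $\ZZ$. Hence $\pi_1(q^{-1}(\Sigma))\simeq\pi_1(\tilde E)$, and so $\pi_1(X)\simeq\pi_1(E)=\ZZ^2$.
\end{proof}

\end{document}
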